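\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\na}{\nabla^\alpha}
\newcommand{\Da}{D^\alpha}
\newcommand{\F}{\mathcal F_\alpha}
\newcommand{\Frel}{\mathcal F_\alpha^{\rm rel}}
\newcommand{\Fbar}{\overline{\mathcal F}_\alpha}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sg}{S^{\alpha,1}_g(\Omega;\R^m)}
\newcommand{\Sz}{S^{\alpha,1}_0(\Omega;\R^m)}
\newcommand{\BVg}{BV^\alpha_g(\Omega;\R^m)}
\newcommand{\one}{\mathbf 1}
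\newcommand{\starto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Fractional Linear Growth Functionals Depending on $u$]{Relaxation of Fractional Linear Growth Functionals Depending on the Function Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weak* relaxation of vectorial linear growth functionals $\int f(x,u,\na u)\,dx$, where $\na$ is the Riesz fractional gradient, on the space of functions of bounded fractional variation. This solves a problem posed by Sch\"onberger, who treated integrands that do not depend on $u$. The formula is explicit, independent of $\alpha$, and requires no coercivity. Its singular part does not involve the values of $u$: the density is the convex envelope of the infimum of the recession function over all possible values. The bulk density is the quasiconvex envelope of an infimal convolution. As a consequence, we characterize weak* lower semicontinuity and find that convexity in the gradient variable is not sufficient for it.
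\end{abstract}
\maketitle

\section{Introduction}

Variational problems in which the gradient is replaced by a nonlocal operator have been studied intensively over the last decade. A central example, following Shieh \& Spector \cite{SS}, is the Riesz fractional gradient of order $\alpha\in(0,1)$,
\[
\na\varphi(x)=\mu_{n,\alpha}\int_{\R^n}\frac{\varphi(y)-\varphi(x)}{|y-x|^{n+\alpha}}\otimes\frac{y-x}{|y-x|}\,dy,
\]
normalized to have the Fourier symbol $i\xi|\xi|^{\alpha-1}$. For integrands $f(x,u,\na u)$ of superlinear power growth, Kreisbeck \& Sch\"onberger \cite{KS} showed that weak lower semicontinuity amounts to quasiconvexity in the last variable.

Under linear growth, the natural setting is the space $BV^\alpha(\R^n;\R^m)$ of Comi \& Stefani \cite{CS1}. It consists of those $u\in L^1(\R^n;\R^m)$ whose distributional fractional gradient is a finite measure $\Da u=\na u\,dx+\Da_su$ with values in $\M:=\R^{m\times n}$. The subspace on which the singular part $\Da_su$ vanishes is $S^{\alpha,1}(\R^n;\R^m)$. Given a bounded Lipschitz domain $\Omega$ and $g\in S^{\alpha,1}(\R^n;\R^m)$, we write $\Sg$ and $\BVg$ for the functions in these spaces that equal $g$ a.e.\ in $\Omega^c$. We consider
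\[
\F(u)=\int_{\R^n}f(x,u,\na u)\,dx\quad\text{for }u\in\Sg
\]
and its relaxation
\[
\Frel(u)=\inf\Big\{\liminf_{j\to\infty}\F(u_j):(u_j)_j\subset\Sg,\ u_j\starto u\Big\}\quad\text{for }u\in\BVg.
\]
Here, $u_j\starto u$ means that $u_j\to u$ in $L^1$ and $\Da u_j\starto\Da u$ as measures.

Sch\"onberger \cite[Theorem 1.1]{Sch} computed $\Frel$ for coercive integrands $f(x,A)$ that have a strong recession function and whose quasiconvex envelope satisfies an additional condition at infinity. He left the dependence on $u$ as an open problem, and we are not aware of later progress on it. In the classical theory \cite{FM,RS}, the singular part of the relaxed energy depends on the approximate limits and the traces of $u$. In the fractional case, $\Da u$ may charge sets of dimension $n-1$, whereas the precise representative of $u$ is only known to exist outside a set of dimension $n-\alpha$, see \cite{CSS}. It is therefore unclear at which value of $u$ the integrand should be evaluated. We show that no such value is needed.

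Throughout, $f:\R^n\times\R^m\times\M\to\R$ is a Carath\'eodory integrand with
\begin{equation}\label{G}\tag{G}
f(x,s,A)\ge-c\quad\text{and}\quad|f(x,s,A)|\le M(|A|+|s|^p)+a(x),
\end{equation}
where $c,M>0$, $1\le p<n/(n-\alpha)$ and $a\in L^1(\R^n)\cap L^\infty(\R^n)$. We assume that the recession function
\begin{equation}\label{R}\tag{R}
f^\infty(x,s,A)=\lim_{\substack{(x',s',A')\to(x,s,A)\\t\to\infty}}\frac{f(x',s',tA')}{t}\quad\text{exists for all }(x,s,A)\in\Ob\times\R^m\times\M,
\end{equation}
and we set
\[
k(x,A)=\inf_{s\in\R^m}f^\infty(x,s,A).
\]
Since \eqref{R} gives no information as $|s|\to\infty$, we also impose the tail condition
\begin{equation}\label{T}\tag{T}
\liminf_{j\to\infty}\frac{f(x_j,s_j,t_jA_j)}{t_j}\ge k(x,A)\quad\text{if }(x_j,A_j)\to(x,A)\in\Ob\times\M,\ t_j\to\infty,\ \frac{|s_j|^p}{t_j}\to0.
\end{equation}
It holds automatically if $f$ is independent of $s$ or, more generally, if the convergence in \eqref{R} is uniform in $s$. It cannot be omitted, see Example \ref{ex:tail}.

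Let $\Lambda\subset\M$ be the cone of matrices of rank at most one, and let $(\cdot)^{**}$ and $(\cdot)^{\rm qc}$ denote the convex and the quasiconvex envelope in the matrix variable. For $x\in\Ob$, we define
\begin{align}
H(x,A)&=\inf\Big\{\sum_{i=1}^Nk^{**}(x,B_i):N\in\mathbb N,\ B_i\in\Lambda,\ \sum_{i=1}^NB_i=A\Big\},\label{H}\\
\tilde f(x,s,A)&=\inf_{\Gamma\in\M}\big\{f(x,s,A-\Gamma)+H(x,\Gamma)\big\},\qquad\bar f=\tilde f^{\,\rm qc}.\label{fbar}
\end{align}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $g\in S^{\alpha,1}(\R^n;\R^m)$. If $f$ satisfies \eqref{G}, \eqref{R} and \eqref{T}, then for every $u\in\BVg$,
\begin{equation}\label{main}
\Frel(u)=\int_\Omega\bar f(x,u,\na u)\,dx+\int_{\Ob}k^{**}\Big(x,\frac{d\Da_su}{d|\Da_su|}\Big)\,d|\Da_su|+\int_{\Omega^c}f(x,g,\na u)\,dx.
\end{equation}
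\end{theorem}

If $f$ does not depend on $s$, we recover \cite[Theorem 1.1]{Sch} without its condition on $f^{\rm qc}$, and we extend it to non-coercive integrands (Remark \ref{rem:final}). If $m=1$ or $n=1$, then $H=k^{**}$ and $\bar f=\tilde f^{**}$. For instance, for $m=1$ and a bounded continuous weight $\beta\ge0$, the relaxation of $\int\beta(u)|\na u|\,dx$ is
\[
(\inf\beta)\,|\Da u|(\Ob)+\int_{\Omega^c}\beta(g)|\na u|\,dx.
\]
By contrast, the classical functional $\int\beta(u)|\nabla u|\,dx$ is lower semicontinuous. In general, we obtain the following criterion.

\begin{corollary}\label{cor:lsc}
Under the assumptions of Theorem \ref{th:main}, $\F$ is sequentially weak* lower semicontinuous on $\Sg$ if and only if, for a.e.\ $x\in\Omega$ and all $s\in\R^m$, the function $f(x,s,\cdot)$ is quasiconvex and $f^\infty(x,s,\cdot)=k^{**}(x,\cdot)$ on $\Lambda$.
\end{corollary}

The upper bound in \eqref{main} rests on two facts. First, any rank-one part of a fractional gradient can be moved into thin layers, on which the values of the function can be prescribed at negligible cost (Proposition \ref{prop:insert}). A related mechanism leads to an infimal convolution in the work of Kr\"omer, Kru\v z\'ik \& Zappale \cite{KKZ}, where the concentrating field is an independent variable. Here, that field determines $u$, and concentration normally makes $u$ blow up in the layers. We prevent this by shaping the layers after a classical equilibrium measure \cite{PS}. Second, matrices of higher rank can be combined with arbitrary values as well, provided that their sum has rank one (Theorem \ref{th:ornstein}). This is a value-dependent, fractional version of the theorem of Kirchheim \& Kristensen \cite{KK} on convexity at rank-one matrices, which in turn generalizes Ornstein's non-inequality.

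For the lower bound, we use generalized Young measures as in \cite{Sch}. The usual Jensen inequality does not suffice, because the recession function of $\bar f$ may exceed $k$ outside $\Lambda$. The required refinement (Proposition \ref{prop:jensen}) is closely related to Bouchitt\'e's vanishing mass conjecture, which was recently proved by Gennaioli \& Rindler \cite{GR}. The use of the heat flow to resolve concentrations into parts with barycenters in the wave cone is due to them. We need a version that also keeps track of the oscillations, and we give a self-contained proof.

Section \ref{sec:pre} collects the preliminaries. Section \ref{sec:conc} contains the constructions for the upper bound, and Section \ref{sec:lsc} the lower bound. In Section \ref{sec:rel}, we complete the proofs and discuss examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and envelopes}
We write $A:B$ and $|A|$ for the Frobenius product and norm, $\br A=\sqrt{1+|A|^2}$, $Q=(0,1)^n$ and $\|\cdot\|_1=\|\cdot\|_{L^1(\R^n)}$. \emph{Homogeneous} means positively $1$-homogeneous in the matrix variable. The right-hand side of \eqref{main} is denoted by $\Fbar(u)$. For a continuous $G:\M\to\R$ that is bounded below and has linear growth,
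\[
G^{\rm qc}(A)=\inf\Big\{\int_QG(A+\nabla\phi)\,dy:\phi\in C^\infty_{\rm per}(Q;\R^m)\Big\}.
\]

By \eqref{G} and \eqref{R}, $f^\infty$ is continuous and homogeneous, and $0\le k(x,A)\le M|A|$.

\begin{lemma}\label{le:k}
The function $k$ is continuous on $\Ob\times\M$. Extend it to a continuous homogeneous function on $\R^n\times\M$ with $0\le k(x,A)\le M|A|$. Then, for every $\epsilon>0$, there are an open set $V\supset\Ob$ and $C_\epsilon>0$ such that
\begin{equation}\label{tail}
f(x,s,A)\ge k(x,A)-\epsilon|A|-C_\epsilon(1+|s|^p)\quad\text{on }V\times\R^m\times\M.
\end{equation}
\end{lemma}

\begin{proof}
As an infimum of continuous functions, $k$ is upper semicontinuous. If $(x_j,A_j)\to(x,A)$ in $\Ob\times\M$, we can choose $s_j$ and then $t_j\ge j(1+|s_j|^p)$ such that $f(x_j,s_j,t_jA_j)/t_j\le k(x_j,A_j)+1/j$. Hence, \eqref{T} gives lower semicontinuity.

If \eqref{tail} fails, there are $x_j\to x\in\Ob$, $s_j$ and $A_j$ that violate it with $C_\epsilon=j$. Then $j(1+|s_j|^p)\le M|A_j|+c$, and we contradict \eqref{T} with $t_j=|A_j|$ along a subsequence.
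\end{proof}

By homogeneity, $k^{**}(x,A)$ is the infimum of $\sum_ik(x,A_i)$ over all finite decompositions $A=\sum_iA_i$. Both $k^{**}(x,\cdot)$ and $H(x,\cdot)$ are convex and homogeneous, they agree on $\Lambda$, and $0\le k^{**}\le H\le\sqrt nM|\cdot|$. They are upper semicontinuous in $x$. Moreover, $-c\le\bar f\le\tilde f\le f$ and
\begin{equation}\label{subadd}
\tilde f(x,s,A+\Gamma)\le\tilde f(x,s,A)+H(x,\Gamma),\qquad\bar f(x,s,A+\Gamma)\le\bar f(x,s,A)+H(x,\Gamma).
\end{equation}
In particular, $\tilde f$ and $\bar f$ are uniformly Lipschitz in $A$. The infima that define them can be restricted to countable sets, so they are measurable. They are also upper semicontinuous in $(s,A)$.

\subsection{Generalized Young Measures}
We use the following facts from \cite{KR}. Let $U$ be a ball and let $(\mu_j)_j$ be bounded in $L^1(U;\M)$. A subsequence generates a triple $(\nu_x,\lambda,\nu_x^\infty)$, where $(\nu_x)_x$ is the classical Young measure, $\lambda$ is a finite positive measure on $\overline U$, and the $\nu_x^\infty$ are probability measures on the unit sphere of $\M$. This means that
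\begin{equation}\label{YM}
\int_UG(x,\mu_j)\,dx\to\int_U\br{G(x,\cdot),\nu_x}\,dx+\int_{\overline U}\br{G^\infty(x,\cdot),\nu^\infty_x}\,d\lambda
\end{equation}
for all continuous $G$ on $\overline U\times\M$ that have a recession function in the sense of \eqref{R}.

Suppose that $\mu_j=\nabla v_j$ with $v_j\starto v$ in $BV(U;\R^m)$, and that $\lambda(\partial U)=0$. Then $D_sv=\br{{\rm id},\nu_x^\infty}\lambda^s$, where $\lambda^s$ is the singular part of $\lambda$. Furthermore, for a.e.\ $x\in U$,
\begin{equation}\label{KRJ}
G^{\rm qc}(\nabla v(x))\le\br{G,\nu_x}+\frac{d\lambda}{dx}(x)\br{G^\infty,\nu_x^\infty}
\end{equation}
for all continuous $G:\M\to\R$ that are bounded below and have a recession function. This is \cite[Theorem 9]{KR} applied to $G^{\rm qc}\le G$. The exceptional set can be taken independent of $G$, because every such $G$ is approximated from above, in the norm $\sup|G|/\br{\cdot}$, by members of a fixed countable family.

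\subsection{Fractional Calculus}
We need four known results. References to \cite{Sch} follow the numbering of the arXiv version.
\begin{itemize}
\item[(F1)] For $u\in BV^\alpha(\R^n;\R^m)$, the Riesz potential $v=I_{1-\alpha}u$ belongs to $BV_{\rm loc}$ and $Dv=\Da u$ \cite[Lemma 3.28]{CS1}. Hence, Alberti's theorem \cite{Al} shows that $d\Da_su/d|\Da_su|\in\Lambda$ holds $|\Da_su|$-a.e. The operator $I_{1-\alpha}$ is continuous from $L^1$ to $L^1_{\rm loc}$.
\item[(F2)] $BV^\alpha$ embeds into $L^{n/(n-\alpha),\infty}$ \cite[Theorem 3.8]{CS2}. Thus, a bounded sequence in $BV^\alpha$ that converges in $L^1$ also converges in $L^p$.
\item[(F3)] For $\zeta\in C_c^\infty(\R^n)$, the measure $\Da(\zeta u)-\zeta\Da u$ is an $L^1$-function of norm at most $C_\zeta\|u\|_1$ \cite[Lemma 3.3]{Sch}. Consequently, $\Da_su$ is supported in $\Ob$ for $u\in\BVg$, and $\|\na z\|_{L^1(V^c)}\le C_V\|z\|_1$ for $z\in BV_0^\alpha(\Omega;\R^m)$ and open $V\supset\Ob$.
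\item[(F4)] For $u\in\BVg$, there are $u_j\in\Sg$ with $u_j\starto u$, $\na u_j\to\na u$ in $L^1(\Omega^c;\M)$, and
\[
\int_\Omega G(x,\na u_j)\,dx\to\int_\Omega G(x,\na u)\,dx+\int_{\Ob}G^\infty\Big(x,\frac{d\Da_su}{d|\Da_su|}\Big)\,d|\Da_su|
\]
for all continuous $G$ on $\Ob\times\M$ with a recession function \cite[Theorem 3.9 and Remark 3.8]{Sch}.
\end{itemize}

Let $\chi\in C_c^\infty(\R^n)$ and let $\psi$ be bounded and Lipschitz. The definition of $\na$ gives directly
\begin{equation}\label{comm}
\|\na(\chi\psi)-\chi\na\psi\|_1\le C\int_{\R^n}|\psi|\,d_\chi\,dy,\qquad d_\chi(y):=\int_{\R^n}\frac{|\chi(y)-\chi(x)|}{|y-x|^{n+\alpha}}\,dx.
\end{equation}
We have $d_\chi(y)\le C_\chi(1+|y|)^{-n-\alpha}$, and splitting the integral according to the size of $|y-x|$ yields
\begin{equation}\label{interp}
\|\na\chi\|_1\le C\|d_\chi\|_1\le C\|\chi\|_1^{1-\alpha}\|\nabla\chi\|_1^\alpha.
\end{equation}

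Finally, $\mathcal P$ denotes the set of smooth maps $w:\R^n\to\R^m$ that are periodic with respect to some cube, of any size and orientation. The symbol $\fint$ stands for the mean over that cube. On $\mathcal P$, the operator $\na$ acts through its Fourier symbol. Therefore, $\fint\na w=0$, and on functions of fewer variables $\na$ agrees with the lower-dimensional fractional gradient. Also, for each $\phi\in\mathcal P$ there is a $w\in\mathcal P$ with the same period and $\na w=\nabla\phi$.

\section{Concentration of Fractional Gradients}\label{sec:conc}

Let $\mathcal I_{m,n}$ be the class of upper semicontinuous, homogeneous functions $h:\R^m\times\M\to\R$ that are Lipschitz in the matrix variable, uniformly in $s$. For such $h$, we set
\[
h_\alpha(A)=\inf_{w\in\mathcal P}\fint h(w,A+\na w)\,dy.
\]
Either $h_\alpha\equiv-\infty$, or $h_\alpha$ is finite and Lipschitz. Replacing $w$ by $w(r^{1/\alpha}\cdot)$ shows that $h_\alpha(rA)=rh_\alpha(A)$ for $r>0$.

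We start with a one-dimensional profile that stays bounded where its fractional gradient concentrates. For $\gamma$ supported in $(-2,2)$ and $0<\delta<1/8$, we write $\gamma^\delta(y)=\delta^{-1}\sum_{l\in\mathbb Z}\gamma((y-l)/\delta)$.

\begin{lemma}\label{le:profile}
For $\epsilon\in(0,1)$, there are an open interval $I\subset(-1,1)$ and a nonnegative $\rho\in C_c^\infty((-2,2))$ with $\int_\R\rho=1$ and $\int_I\rho>1-\epsilon$ such that the following holds. For each $\delta\in(0,1/8)$, there is a smooth $1$-periodic function $W_\delta$ with
\[
\na W_\delta=\rho^\delta-1,\qquad\|W_\delta\|_{L^1(0,1)}\le C,\qquad|W_\delta|+|W_\delta'|\le C\ \text{ on }\delta I,
\]
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Let $K(y)=c_\alpha\operatorname{sgn}(y)|y|^{\alpha-1}$, with $c_\alpha>0$ chosen so that the Fourier transform of $K$ is $(i\xi|\xi|^{\alpha-1})^{-1}$. Let $\rho_0$ be the probability density on $(-1,1)$ that is proportional to $(1-y^2)^{-(1+\alpha)/2}$, cf.\ \cite{PS}. For $|x|<1$, the substitution $y=(x+t)/(1+xt)$ gives
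\[
\int_{-1}^1\frac{\operatorname{sgn}(y-x)|y-x|^{\alpha-1}}{(1-y^2)^{(1+\alpha)/2}}\,dy=(1-x^2)^{\frac{\alpha-1}2}\int_{-1}^1\frac{\operatorname{sgn}(t)|t|^{\alpha-1}}{(1-t^2)^{(1+\alpha)/2}}\,dt=0.
\]
Thus, $K*\rho_0=0$ on $(-1,1)$. We let $\rho$ be a mollification of $\rho_0$ with a small radius $r$, and we take $I=(-1+r,1-r)$. Then $K*\rho=0$ on $I$.

The function $K_{\rm per}(y)=K(y)+\sum_{l\ge1}(K(y+l)+K(y-l))$ is odd and $1$-periodic. On $[-1/2,1/2]$, the terms of the series and their derivatives are $O(l^{\alpha-2})$, so $K_{\rm per}-K$ is of class $C^1$ there. Set $W_\delta=K_{\rm per}*(\delta^{-1}\rho(\cdot/\delta))$. Comparing Fourier coefficients gives $\na W_\delta=\rho^\delta-1$, and the $L^1$-bound follows from Young's inequality. On $\delta I$, the contribution of $K$ vanishes and only that of $K_{\rm per}-K$ remains.
\end{proof}

The next result moves a rank-one matrix $B$ into a set of small measure and prescribes the values of the function on that set.

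\begin{proposition}\label{prop:insert}
Let $h\in\mathcal I_{m,n}$, $B\in\Lambda$ and $w\in\mathcal P$. Let $O$ be an open cube and $u\in C^\infty(O;\R^m)$. Then, there are $z_j\in C_c^\infty(O;\R^m)$, measurable sets $E_j\subset O$ and a bounded sequence $(X_j)_j\subset L^1(\R^n;\M)$, with $X_j=0$ outside $E_j$, such that
\[
|E_j|\to0,\qquad\|z_j\|_1\to0,\qquad\|\na z_j+B\one_O-X_j\|_1\to0
\]
and
\[
\int_{E_j}h(u+z_j,X_j)\,dx\to|O|\fint h(w,B+\na w)\,dy.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Construction.} Write $B=b\otimes\xi$ with $|\xi|=1$. Fix $\epsilon\in(0,1)$ and take $\rho$, $I$ and $W_\delta$ from Lemma \ref{le:profile}. Choose finitely many compact intervals $I_i\subset I$, numbers $r_i>0$ and functions $\chi_i\in C_c^\infty(I;[0,1])$ with disjoint supports such that $\chi_i=1$ on $I_i$ and
\begin{equation}\label{step}
\Big\|\rho-\sum_ir_i\one_{I_i}\Big\|_{L^1(\R)}+\sum_ir_i\|\chi_i-\one_{I_i}\|_{L^1(\R)}<2\epsilon.
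\end{equation}
Take a cube $O'\Subset O$ with $|O\setminus O'|<\epsilon$ and $\eta\in C_c^\infty(O;[0,1])$ with $\eta=1$ on $O'$. For $\ell\in(0,1)$ and $\tau(x)=x\cdot\xi/\ell$, we define
\[
V=\ell^\alpha W_\delta(\tau)b,\qquad\zeta_i=\eta\,\delta\chi_i^\delta(\tau),\qquad w_i=w\big((r_i/\delta)^{1/\alpha}\,\cdot\big),\qquad A_i=O'\cap\{\tau\in\delta I_i+\mathbb Z\},
\]
and
\[
z=\eta V+\sum_i\zeta_i(w_i-u-V),\qquad E=\bigcup_iA_i,\qquad X=\sum_i\one_{A_i}\Big(\frac{r_i}\delta B+\na w_i\Big).
\]
Observe that $u+z=w_i$ on $A_i$. Below, $o(1)$ denotes terms that vanish when first $\delta\to0$ and then $\ell\to0$, with $\epsilon$ fixed.

\smallskip
\textit{Step 2: The fractional gradient.} We have $\na V=(\rho^\delta(\tau)-1)B$, and the integral of $|V|$ over any unit cube is $O(\ell^\alpha)$ uniformly in $\delta$. By \eqref{comm}, it follows that $\|\na(\eta V)-\eta\na V\|_1=o(1)$.

For fixed $\ell$, we have $\|\zeta_i\|_1=O(\delta)$ and $\|\nabla\zeta_i\|_1=O(1)$. The same bounds hold for $\zeta_i(u+V)$, since Lemma \ref{le:profile} shows that $u+V$ and its gradient are bounded on $\operatorname{supp}\zeta_i$ uniformly in $\delta$. As $w$ is bounded, \eqref{comm} and \eqref{interp} give
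\[
\|\na(\zeta_i(u+V))\|_1+\|\na(\zeta_iw_i)-\zeta_i\na w_i\|_1=O(\delta^{1-\alpha}).
\]
Hence, $|E|+\|z\|_1=o(1)$ and
\[
\Big\|\na z-\eta(\rho^\delta(\tau)-1)B-\sum_i\zeta_i\na w_i\Big\|_1=o(1).
\]
For $D\in\{O,O'\}$, we have
\begin{equation}\label{avg}
\int_D\gamma(\tau)\,dx=(|D|+O(\ell))\int_0^1\gamma\,dy
\end{equation}
uniformly over all $1$-periodic $\gamma\ge0$, because the area of the section $D\cap\{x\cdot\xi=t\}$ has bounded variation in $t$. Combining this with \eqref{step} and $|\na w_i|\le(r_i/\delta)\|\na w\|_\infty$, we obtain
\[
\|\na z+B\one_O-X\|_1\le C\epsilon+o(1),\qquad\|X\|_1\le C+o(1),
\]
with $C$ independent of $\epsilon$.

\smallskip
\textit{Step 3: The energy.} The function $G=h(w,B+\na w)$ is bounded and periodic. On $A_i$, homogeneity gives
\[
h(u+z,X)=\frac{r_i}\delta\,G\big((r_i/\delta)^{1/\alpha}x\big).
\]
For fixed $\ell$, the set $A_i$ is a union of a bounded number of convex subsets of $O$, while the period of the right-hand side is $O(\delta^{1/\alpha})$. Therefore,
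\[
\int_{A_i}h(u+z,X)\,dx=\frac{r_i}\delta\Big(|A_i|\fint G\,dy+O(\delta^{1/\alpha})\Big).
\]
Now $\delta^{1/\alpha-1}\to0$, and \eqref{step} and \eqref{avg} show that $\sum_ir_i|A_i|/\delta=|O|+O(\epsilon)+o(1)$. A diagonal choice of $\epsilon$, $\ell$ and $\delta$ finishes the proof.
\end{proof}

\begin{lemma}\label{le:exchange}
Let $h\in\mathcal I_{m,n}$ be such that $h_\alpha$ is finite. Let $A\in\M$ and $w\in\mathcal P$, and let $Y:\R^n\to\Lambda$ be continuous with the same period cube $D$ as $w$. Then
\[
h_\alpha(A)\le\fint h(w,A+\na w-Y)+h_\alpha(Y)\,dy.
\]
\end{lemma}

\begin{proof}
By Lipschitz continuity, we may replace $Y$ by a function that takes a constant value $B_i\in\Lambda$ on each cube $O_i$ of a fine grid in $D$. Given $\epsilon>0$, apply Proposition \ref{prop:insert} on each $O_i$, with $u=w$ and with a test function that attains $h_\alpha(B_i)$ up to $\epsilon$. Add up the resulting functions, unite the sets, and let $z_j$ be the $D$-periodic extension of the sum.

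Periodization commutes with $\na$ and does not increase the $L^1$-norm. Hence, $\na z_j+Y-X_j\to0$ in $L^1(D;\M)$. Testing $h_\alpha(A)$ with $w+z_j$ gives
\[
|D|h_\alpha(A)\le\int_{D\setminus E_j}h(w+z_j,A+\na w-Y)\,dy+\int_{E_j}h(w+z_j,X_j)\,dy+o(1).
\]
The limit of the second integral is at most $\int_Dh_\alpha(Y)\,dy+\epsilon|D|$. For the first, we use that $z_j\to0$ in measure, the upper semicontinuity of $h$, and Fatou's lemma.
\end{proof}

We can now evaluate $h_\alpha$ on $\Lambda$. For $h$ independent of $s$, the result is due to Kirchheim \& Kristensen \cite{KK}, and the blow-up at rank-one matrices below is inspired by their work. The new point is that a single matrix $Z$ serves for all values of $s$.

\begin{theorem}\label{th:ornstein}
Let $h\in\mathcal I_{m,n}$ and $B\in\Lambda$. If $h_\alpha$ is finite, there is a $Z\in\M$ with
\[
Z:B=h_\alpha(B)\qquad\text{and}\qquad Z:A\le h(s,A)\quad\text{for all }(s,A)\in\R^m\times\M.
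\]
In particular, whether or not $h_\alpha$ is finite, $h_\alpha(B)\le\sum_ih(s_i,A_i)$ for every finite decomposition $B=\sum_iA_i$ and all $s_i\in\R^m$.
\end{theorem}

\begin{proof}
We use induction on $\min\{m,n\}$. Any admissible $Z$ is bounded by the Lipschitz constant of $h$, so it suffices to treat a dense set of matrices $B$. By Rademacher's theorem, we may thus assume that the restriction of $h_\alpha$ to the manifold $\Lambda\setminus\{0\}$ is differentiable at $B$. After scaling and orthogonal changes of coordinates in $\R^m$ and $\R^n$, we have $B=e_1\otimes e_1$. The tangent space $T$ at $B$ consists of the matrices supported in the first row and the first column. We identify $T^\perp$ with $\R^{(m-1)\times(n-1)}$.

\smallskip
\textit{Step 1: Linearization.} Write $N\in T$ as $N=b\otimes e_1+e_1\otimes\xi$ with $\xi_1=0$, and set
\[
B_r(N)=(e_1+rb)\otimes(e_1+r\xi)=B+rN+O(r^2)\in\Lambda.
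\]
There is a $Z_0\in T$ such that $h_\alpha(B_r(N))=h_\alpha(B)+rZ_0:N+o(r)$ as $r\to0$, locally uniformly in $N$. Taking $N=B$ shows that $Z_0:B=h_\alpha(B)$. Let $h_0(s,A)=h(s,A)-Z_0:A$. We claim that
\begin{equation}\label{lin}
\fint h_0(w,X)\,dy\ge0
\end{equation}
whenever $w\in\mathcal P$, $X$ is continuous with the same period, and $N:=\na w-X$ takes values in $T$.

Indeed, apply Lemma \ref{le:exchange} with $A=B$ to $w(r^{1/\alpha}\cdot)$ and $Y=B_r(N(r^{1/\alpha}\cdot))$. This gives
\[
h_\alpha(B)\le r\fint h(w,X)\,dy+h_\alpha(B)+r\fint Z_0:(\na w-X)\,dy+o(r).
\]
Since $\fint\na w=0$, we obtain \eqref{lin} as $r\downarrow0$. For constant $w$ and $X$, it shows that $h_0\ge0$ on $\R^m\times T$. If $\min\{m,n\}=1$, then $T=\M$ and we are done.

\smallskip
\textit{Step 2: Dimension reduction.} For $s'\in\R^{m-1}$ and $A'\in T^\perp$, let
\[
h'(s',A')=\inf\{h_0((s_1,s'),A'+N):s_1\in\R,\ N\in T\}.
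\]
This is finite, because $h_0$ is uniformly Lipschitz in the matrix variable and nonnegative on $\R^m\times T$. It follows that $h'\in\mathcal I_{m-1,n-1}$.

Let $w':\R^{n-1}\to\R^{m-1}$ be smooth and periodic, and let $\epsilon>0$. By upper semicontinuity, the infimum may be restricted to a countable dense set of pairs $(s_1,N)$. Thus, there are simple functions $s_1(y)$ and $N(y)\in T$ on the period cube of $w'$ with
\[
\fint h_0((s_1,w'),\na w'+N)\,dy<\fint h'(w',\na w')\,dy+\epsilon.
\]
We change $s_1$ on a set of small measure and approximate $N$ in $L^1$, so that both become smooth and periodic. Since $|h_0(s,A)|\le C|A|$, the strict inequality is preserved.

Now regard $w=(s_1,w')$ and $X=\na w'+N$ as functions on $\R^n$ that do not depend on the first coordinate. The $T^\perp$-component of $\na w$ is $\na w'$, so \eqref{lin} applies and the left-hand side above is nonnegative. We conclude that $h'_\alpha(0)\ge0$, so $h'_\alpha$ is finite. The induction hypothesis yields $Z'\in T^\perp$ with $Z':A'\le h'(s',A')$ for all $(s',A')$. The matrix $Z=Z_0+Z'$ has the required properties.
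\end{proof}

\section{Lower Semicontinuity}\label{sec:lsc}

The following inequality allows us to replace a quasiconvex function by $k$ on very large matrices, although the two are only related on $\Lambda$. In its statement, we suppress the variable $x$.

\begin{proposition}\label{prop:jensen}
Let $k:\M\to\R$ be continuous and homogeneous with $0\le k\le M|\cdot|$, and define $H$ by \eqref{H}. Let $q:\M\to\R$ be quasiconvex with $q(A+\Gamma)\le q(A)+H(\Gamma)$ for all $A,\Gamma\in\M$. Then, for $\delta\in(0,1/2)$, $A\in\M$, $\phi\in C^\infty_{\rm per}(Q;\R^m)$ and $\mu=A+\nabla\phi$,
\begin{equation}\label{jensen}
q(A)\le\int_Qq\big(\br\mu^{-\delta}\mu\big)+\big(1-\br\mu^{-\delta}\big)k(\mu)+C(1+|A|)\sqrt\delta\,\br\mu\,dy,
\end{equation}
where $C$ depends only on $M$, $m$ and $n$.
\end{proposition}

\begin{proof}
Let $S_t$ be the heat semigroup on the torus, and let $\iint$ denote integration over $Q\times(0,\infty)$. We set
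\[
\sigma=S_t\br\mu,\qquad P=\frac{S_t\mu}\sigma,\qquad L=\frac{S_t(k(\mu))}\sigma,\qquad\psi=\sigma^{1-\delta},\qquad\bar\sigma=\int_Q\br\mu\,dy.
\]
Then $\sigma\ge1$, $|P|\le1$ and, by Jensen's inequality, $k^{**}(P)\le L\le M$. As $t\to\infty$, these functions tend to constants and their spatial derivatives decay exponentially.

\smallskip
\textit{Step 1: Energy estimates.} We have
\[
\pi:=(\partial_t-\Delta)\psi=\delta(1-\delta)\sigma^{-1-\delta}|\nabla\sigma|^2\ge0,\qquad\iint\pi\le\bar\sigma.
\]
Each $N\in\{P,L\}$ solves $\partial_tN=\Delta N+2\sigma^{-1}\nabla\sigma\cdot\nabla N$. Consequently, $(\partial_t-\Delta)(\sigma|N|^2)=-2\sigma|\nabla N|^2$ and
\begin{equation}\label{evol}
(\partial_t-\Delta)(\psi N)=\pi N+e_N,\qquad e_N:=2\delta\sigma^{-\delta}\nabla\sigma\cdot\nabla N.
\end{equation}
The first identity gives $\iint\sigma|\nabla N|^2\le C\bar\sigma$. Using $\sigma\ge1$ and the Cauchy--Schwarz inequality, we deduce
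\begin{equation}\label{cross}
\delta\iint\sigma^{-\delta}|\nabla\sigma||\nabla N|\le\delta\Big(\iint\sigma^{-1-\delta}|\nabla\sigma|^2\Big)^{1/2}\Big(\iint\sigma|\nabla N|^2\Big)^{1/2}\le C\sqrt\delta\,\bar\sigma.
\end{equation}

Next, let $\varphi$ be a smooth periodic matrix field with $|\varphi|\le1$, and let $\varphi_t=S_t\varphi$. Since $|\nabla\psi|^2/\psi\le\pi/\delta$, Young's inequality gives
\begin{align*}
\frac d{dt}\int_Q\psi|\varphi_t|^2\,dy&=\int_Q\pi|\varphi_t|^2-2\nabla\psi\cdot\nabla|\varphi_t|^2-2\psi|\nabla\varphi_t|^2\,dy\\
&\le\int_Q\Big(1+\frac4\delta\Big)\pi-\psi|\nabla\varphi_t|^2\,dy.
\end{align*}
Hence, $\iint\psi|\nabla\varphi_t|^2\le C\bar\sigma/\delta$. Together with $\psi\le\sigma$, this implies
\begin{equation}\label{carl}
\delta\iint\psi|\nabla P||\nabla\varphi_t|\le C\sqrt\delta\,\bar\sigma.
\end{equation}

\smallskip
\textit{Step 2: Distance to the rank-one cone.} The field $\sigma P=S_t\mu$ is curl-free, that is,
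\begin{equation}\label{curl}
P_{ij}\partial_l\sigma-P_{il}\partial_j\sigma=-\sigma(\partial_lP_{ij}-\partial_jP_{il}).
\end{equation}
Where $\nabla\sigma\ne0$, we contract this with $\xi=\nabla\sigma/|\nabla\sigma|$ and find $|\nabla\sigma||P-P\xi\otimes\xi|\le2\sigma|\nabla P|$. Thus, $\iint\pi\operatorname{dist}(P,\Lambda)\le C\sqrt\delta\,\bar\sigma$ by \eqref{cross}.

The functions $H$ and $k^{**}$ are Lipschitz and agree on $\Lambda$, so $H(P)\le L+C\operatorname{dist}(P,\Lambda)$. Integrating \eqref{evol} with $N=L$ and using \eqref{cross}, we obtain
\begin{equation}\label{HP}
\iint\pi H(P)\le\int_Q\big(\bar\sigma^{-\delta}-\br\mu^{-\delta}\big)k(\mu)\,dy+C\sqrt\delta\,\bar\sigma\le\int_Q\big(1-\br\mu^{-\delta}\big)k(\mu)\,dy+C\sqrt\delta\,\bar\sigma.
\end{equation}

\smallskip
\textit{Step 3: A competitor.} The field $F=\psi P=\sigma^{-\delta}S_t\mu$ equals $\br\mu^{-\delta}\mu$ at $t=0$ and tends to $\bar\sigma^{-\delta}A$ as $t\to\infty$. By \eqref{evol},
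\[
\frac d{dt}S_tF=S_t(\pi P+e_P+2\Delta F).
\]
We split $\Delta F=\nabla\operatorname{div}F+\Xi$, where by \eqref{curl},
\[
\Xi_{ij}=\sum_l\partial_l(\partial_lF_{ij}-\partial_jF_{il})=\delta\sum_l\partial_l\big(\psi(\partial_lP_{ij}-\partial_jP_{il})\big).
\]
Integration in $t$ yields
\[
\bar\sigma^{-\delta}A+\nabla\tilde\phi=\br\mu^{-\delta}\mu+\Gamma+e,
\]
with the smooth periodic functions
\[
\tilde\phi=-2\int_0^\infty S_t\operatorname{div}F\,dt,\qquad\Gamma=\int_0^\infty S_t(\pi P)\,dt,\qquad e=\int_0^\infty S_t(e_P+2\Xi)\,dt.
\]
We test $e$ with $\varphi$ as in Step 1, move $S_t$ onto $\varphi$, and integrate the term containing $\Xi$ by parts. Then \eqref{cross} and \eqref{carl} give $\|e\|_{L^1(Q)}\le C\sqrt\delta\,\bar\sigma$. Moreover, $\int_QH(\Gamma)\,dy\le\iint\pi H(P)$, as $H$ is convex and homogeneous. The assumptions on $q$ now imply
\[
q(\bar\sigma^{-\delta}A)\le\int_Qq\big(\br\mu^{-\delta}\mu\big)\,dy+\iint\pi H(P)+C\sqrt\delta\,\bar\sigma.
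\]
Finally, $q(A)-q(\bar\sigma^{-\delta}A)\le C|A|(1-\bar\sigma^{-\delta})\le C|A|\delta\bar\sigma$. In view of \eqref{HP}, this proves \eqref{jensen}.
\end{proof}

\begin{theorem}\label{th:lower}
Under the assumptions of Theorem \ref{th:main}, if $(u_j)_j\subset\Sg$ and $u_j\starto u$, then $\liminf_j\F(u_j)\ge\Fbar(u)$.
\end{theorem}

\begin{proof}
We pass to a subsequence along which $\F(u_j)$ tends to its lower limit and $\mu_j=\na u_j$ generates $(\nu_x,\lambda,\nu_x^\infty)$ on a ball $U\Supset\Omega$. By (F2), $u_j\to u$ in $L^p$. By (F3), $\mu_j\to\na u$ in $L^1$ outside every neighborhood of $\Ob$. Hence, $\lambda$ is supported in $\Ob$ and $\nu_x=\delta_{\na u(x)}$ for a.e.\ $x\in U\setminus\Omega$. By (F1), the $\mu_j$ are the gradients of a sequence that converges weak* in $BV(U;\R^m)$ to a function $v$ with $Dv=\Da u$.

\smallskip
\textit{Step 1: Passage to the Young measure.} Fix $\epsilon>0$ and take $V\subset U$ as in \eqref{tail}. Let $\zeta\in C_c(V;[0,1])$ equal $1$ near $\Ob$, and let $\theta_R\in C_c(\M;[0,1])$ equal $1$ on $\{|A|\le R\}$. We split
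\[
f=(1-\zeta)f+\zeta\theta_Rf+\zeta(1-\theta_R)f.
\]
By strong convergence, the integral of the first term along $(u_j,\mu_j)$ tends to $\int(1-\zeta)f(x,u,\na u)\,dx$. The second term is equi-integrable along the sequence, so its integral tends to $\int\zeta\br{\theta_Rf(x,u,\cdot),\nu_x}\,dx$. By \eqref{tail}, \eqref{YM} and $k\ge0$, the lower limit of the third integral is at least
\[
\int_{\Ob}\br{k(x,\cdot),\nu_x^\infty}\,d\lambda-\epsilon\sup_j\|\mu_j\|_1-C_\epsilon\sup_j\int_{\{|\mu_j|>R\}}1+|u_j|^p\,dx.
\]
The last term vanishes as $R\to\infty$. Letting afterwards $\epsilon\to0$, we arrive at
\begin{equation}\label{YMlow}
\lim_j\F(u_j)\ge\int_\Omega\br{f(x,u,\cdot),\nu_x}\,dx+\int_{\Ob}\br{k(x,\cdot),\nu_x^\infty}\,d\lambda+\int_{\Omega^c}f(x,g,\na u)\,dx.
\end{equation}

\smallskip
\textit{Step 2: Jensen inequalities.} Fix $x\in\Omega$ at which \eqref{KRJ} holds, and let $A=\na u(x)$. By \eqref{subadd}, Proposition \ref{prop:jensen} applies to $q=\bar f(x,u(x),\cdot)$ and $k(x,\cdot)$. It says that $q(A)\le G_\delta^{\rm qc}(A)$, where $G_\delta$ is the integrand in \eqref{jensen} regarded as a function of $\mu$. This function is bounded below, and
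\[
G_\delta^\infty=k(x,\cdot)+C(1+|A|)\sqrt\delta\,|\cdot|.
\]
Moreover, $G_\delta\to q\le f(x,u(x),\cdot)$ pointwise as $\delta\to0$, with a uniform linear bound. Thus, \eqref{KRJ} and dominated convergence give
\[
\bar f(x,u(x),\na u(x))\le\br{f(x,u(x),\cdot),\nu_x}+\frac{d\lambda}{dx}(x)\br{k(x,\cdot),\nu_x^\infty}.
\]
For the singular part, we combine $\Da_su=\br{{\rm id},\nu_x^\infty}\lambda^s$ with the convexity and homogeneity of $k^{**}$ to get
\[
\int_{\Ob}\br{k(x,\cdot),\nu_x^\infty}\,d\lambda^s\ge\int_{\Ob}k^{**}\Big(x,\frac{d\Da_su}{d|\Da_su|}\Big)\,d|\Da_su|.
\]
Inserting the last two estimates into \eqref{YMlow} completes the proof.
\end{proof}

\section{Relaxation}\label{sec:rel}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:lower}, it remains to show that $\Frel\le\Fbar$.

\smallskip
\textit{Step 1: Reduction to coercive integrands.} For $\kappa>0$, the integrand $f+\kappa|A|$ satisfies \eqref{G}, \eqref{R} and \eqref{T}, and its relaxed functional dominates $\Frel$. The associated functions $k^{**}$, $H$, $\tilde f$ and $\bar f$ are all defined by infima, so they decrease to those of $f$ as $\kappa\downarrow0$. By monotone convergence, we may therefore assume that
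\begin{equation}\label{C}
f(x,s,A)\ge\kappa|A|-c\quad\text{for some }\kappa>0.
\end{equation}
Then $k\ge\kappa|\cdot|$. For every $\epsilon>0$, Lemma \ref{le:k} thus gives $k(x',\cdot)\le(1+\epsilon)k(x,\cdot)$ whenever $x,x'\in\Ob$ are sufficiently close. This inequality passes to $H$, so $H$ is continuous. The infimum in \eqref{fbar} can locally be restricted to bounded $\Gamma$, so $\tilde f$ is a Carath\'eodory integrand.

For $u\in\Sg$ and $X\in L^1(\R^n;\M)$, we set $J(u,X)=\int_{\R^n}f(x,u,X)\,dx$ and
\[
\RR(u,X)=\inf\Big\{\liminf_{j\to\infty}J(u+z_j,X+\na z_j):z_j\in\Sz,\ z_j\to0\text{ in }L^p\Big\}.
\]
By \eqref{G}, $J$ is continuous on $L^p\times L^1$. A diagonal argument shows that
\begin{equation}\label{diag}
\RR(u,X)\le\liminf_{j\to\infty}\RR(u+z_j,X+\na z_j)\quad\text{if }z_j\in\Sz\text{ and }z_j\to0\text{ in }L^p.
\end{equation}
In particular, if an inequality $\RR(u,X)\le J(u,X-\Gamma)+C$ holds for all $(u,X)$, with $\Gamma$ and $C$ fixed, then it also holds with $\RR$ in place of $J$.

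\smallskip
\textit{Step 2: Concentrating one matrix.} Let $x_0\in\Omega$, $B\in\Lambda\setminus\{0\}$ and $\gamma>k^{**}(x_0,B)$. We claim that for all cubes $O\Subset\Omega$ in a neighborhood of $x_0$ and all $(u,X)$,
\begin{equation}\label{one}
\RR(u,X)\le\RR(u,X-B\one_O)+\gamma|O|.
\end{equation}
Choose a decomposition $B=\sum_it_iA_i$ with $t_i>0$ and $|A_i|=1$, values $s_i\in\R^m$, and numbers $\gamma_i>f^\infty(x_0,s_i,A_i)$ such that $\sum_it_i\gamma_i<\gamma$. By \eqref{R}, there is an $r>0$ such that
\[
f(x,s,A)\le\gamma_i|A|\quad\text{if }|x-x_0|<r,\ |A|>1/r\text{ and }|s-s_i|+\big|A/|A|-A_i\big|<r.
\]
Define $h\in\mathcal I_{m,n}$ by
\[
h(s,A)=\min_i\Big\{\gamma_i|A|+\frac Mr\Big(\min\{|s-s_i|,r\}|A|+\big|A-|A|A_i\big|\Big)\Big\}.
\]
If $h(s,A)<M|A|$, then the minimizing index satisfies $|s-s_i|+|A/|A|-A_i|<r$. Together with \eqref{G}, this shows that
\begin{equation}\label{major}
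f(x,s,A)\le h(s,A)+C(1+|s|^p)\quad\text{for }|x-x_0|<r.
\end{equation}
Theorem \ref{th:ornstein} gives $h_\alpha(B)\le\sum_it_ih(s_i,A_i)<\gamma$. Hence, there is a $w\in\mathcal P$ with $\fint h(w,B+\na w)\,dy<\gamma$.

Let $O\Subset\Omega\cap B_r(x_0)$, and suppose first that $u$ is smooth in $O$. Take $z_j$, $E_j$ and $X_j$ from Proposition \ref{prop:insert}; by (F2), $z_j\to0$ in $L^p$. The integral of $f(x,u+z_j,X+\na z_j)$ over $E_j^c$ tends to $J(u,X-B\one_O)$. By \eqref{major}, the Lipschitz continuity of $h$ and $|E_j|\to0$, the integral over $E_j$ is at most $\int_{E_j}h(u+z_j,X_j)\,dx+o(1)$. Therefore,
\[
\RR(u,X)\le J(u,X-B\one_O)+\gamma|O|.
\]
For general $u$, take mollifications $u^i$ of $u$ and $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $O$. By (F3), $\zeta(u^i-u)\to0$ in $S^{\alpha,1}$ and in $L^p$. So the last inequality extends to $u$ by \eqref{diag} and the continuity of $J$. The observation at the end of Step 1 now yields \eqref{one}.

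\smallskip
\textit{Step 3: The infimal convolution.} We show that for all $\Gamma\in L^1(\Omega;\M)$, extended by zero,
\begin{equation}\label{many}
\RR(u,X)\le\RR(u,X-\Gamma)+\int_\Omega H(x,\Gamma)\,dx.
\end{equation}
Let $A\in\M$, $x_0\in\Omega$ and $\epsilon>0$. Applying \eqref{one} successively to the terms of an almost optimal decomposition in \eqref{H}, and using the continuity of $H$, we find
\[
\RR(u,X)\le\RR(u,X-A\one_O)+\int_OH(x,A)+\epsilon\,dx
\]
for all cubes $O$ in a neighborhood of $x_0$. By compactness and subdivision, \eqref{many} follows whenever $\Gamma$ is constant on each of finitely many disjoint cubes $O\Subset\Omega$ and zero elsewhere. Such functions are dense in $L^1(\Omega;\M)$. Since $\RR\le J$ and $J$ is continuous, we obtain \eqref{many} for all $\Gamma$ with $J$ on the right-hand side. By Step 1, it then holds as stated.

The infimum in \eqref{fbar} can be taken over a countable set. Minimizing over simple functions $\Gamma$ therefore gives
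\begin{equation}\label{tilde}
\RR(u,X)\le\int_\Omega\tilde f(x,u,X)\,dx+\int_{\Omega^c}f(x,g,X)\,dx.
\end{equation}

\smallskip
\textit{Step 4: The quasiconvex envelope.} Let $\epsilon>0$. The infimum that defines $\bar f$ can also be taken over a countable set. Hence, there are finitely many $\phi_i\in C^\infty_{\rm per}(Q;\R^m)$ and indicator functions $\eta_i$ of disjoint subsets of $\Omega$ such that
\[
\int_\Omega\int_Q\tilde f\Big(x,u(x),X(x)+\sum_i\eta_i(x)\nabla\phi_i(y)\Big)\,dy\,dx<\int_\Omega\bar f(x,u,X)\,dx+\epsilon.
\]
As $\tilde f$ is Lipschitz in $A$, we may replace the $\eta_i$ by functions in $C_c^\infty(\Omega)$. Choose $w_i\in C^\infty_{\rm per}(Q;\R^m)$ with $\na w_i=\nabla\phi_i$, and let $z_j=j^{-\alpha}\sum_i\eta_iw_i(j\,\cdot)$. Then $z_j\to0$ uniformly, and by \eqref{comm},
\[
\Big\|\na z_j-\sum_i\eta_i\,(\nabla\phi_i)(j\,\cdot)\Big\|_1\to0.
\]
By dominated convergence and the Riemann--Lebesgue lemma, $\int_\Omega\tilde f(x,u+z_j,X+\na z_j)\,dx$ tends to the double integral above. Combining \eqref{diag} and \eqref{tilde}, and letting $\epsilon\to0$, we obtain
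\begin{equation}\label{bar}
\RR(u,X)\le\int_\Omega\bar f(x,u,X)\,dx+\int_{\Omega^c}f(x,g,X)\,dx.
\end{equation}

\smallskip
\textit{Step 5: Conclusion.} Let $u\in\BVg$ and take $(u_j)_j$ from (F4). We apply \eqref{many} with $\Gamma=(\na u_j-\na u)\one_\Omega$ and then \eqref{bar}, which gives
\[
\RR(u_j,\na u_j)\le\int_\Omega\bar f(x,u_j,\na u)\,dx+\int_\Omega H(x,\na u_j-\na u)\,dx+\int_{\Omega^c}f(x,g,\na u_j)\,dx.
\]
The upper limit of the first integral is at most $\int_\Omega\bar f(x,u,\na u)\,dx$, by (F2), the upper semicontinuity of $\bar f$ and Fatou's lemma. The third integral tends to $\int_{\Omega^c}f(x,g,\na u)\,dx$.

For the second, we use (F4) with $G(x,A)=H(x,A-\Psi(x))$, where $\Psi\in C(\Ob;\M)$, and let $\Psi\to\na u$ in $L^1(\Omega;\M)$. This shows that
\[
\int_\Omega H(x,\na u_j-\na u)\,dx\to\int_{\Ob}H\Big(x,\frac{d\Da_su}{d|\Da_su|}\Big)\,d|\Da_su|.
\]
By (F1), $H$ may be replaced by $k^{**}$ in the last integral.

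The definition of $\RR$ now provides $\tilde u_j\in\Sg$ with $\tilde u_j\to u$ in $L^1$ and $\limsup_j\F(\tilde u_j)\le\Fbar(u)$. Outside a ball $U\Supset\Omega$, both $\|\na\tilde u_j\|_{L^1(U^c)}$ and the energies are bounded, by (F3) and \eqref{G}. Then \eqref{C} bounds $\|\na\tilde u_j\|_{L^1(U)}$. Hence, $\tilde u_j\starto u$ and $\Frel(u)\le\Fbar(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lsc}]
By Theorem \ref{th:main} and $\bar f\le f$, lower semicontinuity holds if and only if $\bar f(x,u,\na u)=f(x,u,\na u)$ a.e.\ in $\Omega$ for every $u\in\Sg$.

For $x\in\Omega$, the linear map $\varphi\mapsto(\varphi(x),\na\varphi(x))$ on $C_c^\infty(\Omega;\R^m)$ is continuous in the $C^1$-norm. It is also surjective, as one sees from radial bump functions centered at $x$ and their products with $y_l-x_l$. Take $u=g+\varphi$ with $\varphi$ in a countable $C^1$-dense set. Then lower semicontinuity implies that, for a.e.\ $x\in\Omega$, $\bar f(x,\cdot,\cdot)=f(x,\cdot,\cdot)$ on a dense set. Since $\bar f\le f$ is upper semicontinuous in $(s,A)$, equality holds for all $(s,A)$. The converse implication is clear.

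By \eqref{H}, \eqref{fbar} and \eqref{subadd}, $f(x,s,\cdot)=\bar f(x,s,\cdot)$ if and only if $f(x,s,\cdot)$ is quasiconvex and
\[
f(x,s,A+B)-f(x,s,A)\le k^{**}(x,B)\quad\text{for all }A\in\M\text{ and }B\in\Lambda.
\]
By rank-one convexity, the supremum of the left-hand side over $A$ equals $f^\infty(x,s,B)$. It remains to note that $f^\infty\ge k^{**}$ always holds.
\end{proof}

\begin{example}
The following integrands satisfy \eqref{G}, \eqref{R} and \eqref{T}.

a) Let $f(s,A)=\beta(s)|A|$ with $\beta\ge0$ bounded and continuous, and let $\beta_0=\inf\beta$. Then $k=\beta_0|\cdot|$ and $H=\beta_0|\cdot|_*$, where $|A|_*$ is the sum of the singular values of $A$. The functional $\F$ is lower semicontinuous only if $\beta$ is constant. Wherever $\beta(s)\ge\sqrt{\min\{m,n\}}\,\beta_0$, we have $\bar f(s,A)=\beta_0|A|_*$.

b) Let $m=n=2$ and $f(s,A)=(|A|^2+2\vartheta(s)\det A)^{1/2}$, where $\vartheta$ is continuous with range $[-\theta,\theta]$ and $0<\theta<1$. Each $f(s,\cdot)$ is a norm, and $f(s,B)=|B|$ for all $s$ and all $B\in\Lambda$. In terms of the singular values $\lambda_1\ge\lambda_2$ of $A$,
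\[
k(A)^2=(1-\theta^2)\lambda_1^2+(\lambda_2-\theta\lambda_1)^2.
\]
Since $\lambda_1$ is convex and $e_1\otimes e_1$ is the average of the matrices $\operatorname{diag}(1,\pm\theta)$, we get $k^{**}(B)=\sqrt{1-\theta^2}\,|B|$ on $\Lambda$. Thus, $\F$ is not lower semicontinuous, although $f$ is convex in $A$ and independent of $s$ on $\Lambda$.
\end{example}

\begin{example}\label{ex:tail}
Theorem \ref{th:main} fails without \eqref{T}. Let $m=n=1$, $\Omega=(-2,2)$, $g=0$ and
\[
f(s,A)=\max\{|A|,\,2|A|-e^{|s|}\}.
\]
Then \eqref{G} and \eqref{R} hold with $k=2|\cdot|$. As $f$ is convex and $2$-Lipschitz in $A$, we have $\bar f=f$.

Let $u=\eta K$, with $K$ from the proof of Lemma \ref{le:profile} and $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $(-1,1)$. Applying \eqref{comm} to mollifications of $K$ shows that $u\in BV_0^\alpha(\Omega)$ with $\Da_su=\delta_0$. Let $\gamma_r=\frac1{2r}\one_{(-r,r)}$ and $u_r=\gamma_r*u$. Then $u_r\starto u$ and $\|\na u_r-\gamma_r-\na u\|_1\to0$ as $r\to0$. For small $r$ and $|y|<1$,
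\[
u_r(ry)=\frac{c_\alpha}{2\alpha}\,r^{\alpha-1}\big((1+y)^\alpha-(1-y)^\alpha\big).
\]
Therefore,
\[
\int_{-r}^rf(u_r,\gamma_r)\,dx=\frac12\int_{-1}^1\max\big\{1,\,2-2re^{|u_r(ry)|}\big\}\,dy\to1.
\]
It follows that $\Frel(u)\le\int_\R f(u,\na u)\,dx+1=\Fbar(u)-1$.
\end{example}

\begin{remark}\label{rem:final}
a) Suppose that $f$ is independent of $s$, so that $k=f^\infty$. Let $(f^{\rm qc})^\#$ be the upper recession function of $f^{\rm qc}$, defined as in \eqref{R} with an upper limit. Testing $f^{\rm qc}(x',tB')$ with $t\phi$ gives $(f^{\rm qc})^\#\le k^{\rm qc}$, and $k^{\rm qc}=k^{**}$ on $\Lambda$ by \cite{KK}. By rank-one convexity,
\[
f^{\rm qc}(x,A+B)\le f^{\rm qc}(x,A)+k^{**}(x,B)\quad\text{for }B\in\Lambda.
\]
Hence, $f^{\rm qc}\le\tilde f$ and $\bar f=f^{\rm qc}$.

If \eqref{C} holds, then Lemma \ref{le:k} also gives $f(x',\cdot)\ge(1-\epsilon)k^{**}(x,\cdot)-C_\epsilon$ for $x'$ near $x\in\Ob$. This convex lower bound passes to $f^{\rm qc}$, so $(f^{\rm qc})^\#=k^{**}$ on $\Ob\times\Lambda$. Thus, \eqref{main} reduces to the formula of \cite[Theorem 1.1]{Sch}, and the additional hypothesis on $f^{\rm qc}$ made there is not needed.

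\smallskip
b) Under \eqref{C}, the Poincar\'e estimate in the proof of \cite[Corollary 4.2]{Sch} applies unchanged, since $u=g$ outside $\Omega$. It shows that minimizing sequences of $\F$ are bounded in $\BVg$. They have weak* convergent subsequences by \cite[Theorem 3.16]{CS1}, and every limit minimizes the functional in \eqref{main}, with minimal value $\inf\F$.
\end{remark}

\end{document}
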